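\documentclass[aps,pra,twocolumn,nofootinbib,floatfix]{revtex4-2}

\usepackage{amsmath,amssymb}
\usepackage{braket}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Kry}{\mathcal{K}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\rr}{\mathsf{t}}
\newcommand{\yy}{\mathsf{y}}

\begin{document}

\title{Krylov Complexity of Excited Seeds under Arbitrary Optical Control}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Krylov chain of a driven optical system is known for arbitrary controls
when the seed is an extremal weight. For excited Fock, Dicke, and pair-number
seeds it has been obtained only in special cases. We solve the oscillator,
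$SU(2)$, and $SU(1,1)$ problems for every such seed, every finite
superposition of them, and every smooth control whose drive is on at the
readout time. For a seed reaching the $r$th rung, all Krylov vectors,
hoppings, and amplitudes follow from $r\times r$ Gram matrices built from the
controls and their derivatives. Three consequences follow for a forced mode.
The chain of a Fock seed spans the whole Hilbert space unless the control path
agrees to all orders with a circle whose squared radius is a Laguerre zero. A
smooth resonant pulse containing a small phase ramp gives every excited Fock
seed an infinite spread complexity at finite photon number, with an explicit
$n^{-1/2}$ tail. A resonant pulse of fixed phase and area $\A$ instead gives
$\C=\A^2+r+o(1)$ for every $r$.
\end{abstract}

\maketitle

\section{Introduction}

Number states of light, Dicke states of an ensemble, and pair states of an
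amplifier are standard inputs to a shaped optical pulse. Spread complexity
measures how far the pulse carries such an input along the Krylov chain that
the input itself generates \cite{BCMW}. For a time-dependent Hamiltonian,
Takahashi and del~Campo build this chain with the extended generator
$\G=H(t)-i\partial_t$ \cite{TdC}. We study it for
\begin{equation}\label{eq:H}
 H(t)=B(t)L_0+q(t)L_++\bar q(t)L_-,
\end{equation}
where $L_0,L_\pm$ generate the oscillator, $\mathfrak{su}(2)$, or
$\mathfrak{su}(1,1)$ algebra.

For a lowest-weight seed the chain is the weight ladder, whatever the controls
\cite{TdC,GMdC}. Reference~\cite{GdC} treats general inputs by expanding them
in these ladders, without rebuilding the chain from the input. For a fixed
generator the rebuilt chain of an excited seed is a Christoffel transform,
which Chowdhury and Mahapatra solved with finite-rank projections
\cite{CM1}. The closest work is that of Chowdhury, Mahapatra, and Mahapatra
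\cite{CMM}, who carry the static solution to drives that reduce to one fixed
generator in a moving frame. Under arbitrary controls they obtain the first
hopping of every interior weight and the whole chain of one such weight, the
middle state of spin one. They leave the remaining weights open, in particular
those of the two infinite ladders. The obstacle is that a general drive has no
spectral measure to reweight.

We remove this obstacle by describing what the chain misses. After $n$ steps,
a seed on rung $r$ has generated all but $r$ directions among the first
$n+r+1$ weights. The missing directions are truncated solutions of the
Schr\"odinger equation that stay orthogonal to the seed. They obey a
recursion of size $r$, and their $r\times r$ Gram determinants $\Delta_N$ give
\begin{equation}\label{eq:intro-b}
 b_n^2(t)=|q(t)|^2\beta_{n+r}^2\,
 \frac{\Delta_{n+r}\,\Delta_{n+r-2}}{\Delta_{n+r-1}^2},
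\end{equation}
with $\beta_k$ the ladder matrix elements. The same data give the basis, the
diagonal coefficients, the amplitudes, and the end of a finite spin chain.
For a static generator this reduces to the projection of Ref.~\cite{CM1}.
Determinant ratios of this type are familiar from the Christoffel formula
\cite{Szego} and from Darboux transformations of lattice equations
\cite{MatveevSalle}.

Control of the whole chain raises questions that the first hopping cannot
address. One is whether the chain is a basis. For a Fock seed we prove that it
is, except for a discrete family of circular control paths. These circles are
the static cases in which Ref.~\cite{CM1} finds a deleted spectral atom, and
our result is that no other drive loses a direction. A second question is
whether the complexity is finite. Analyticity in time controls the tail of
the chain \cite{CM2}, but we find that smoothness does not. An elementary
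composite pulse gives $\C=\infty$ for every excited Fock seed. A third
question is the cost of the excitation under a strong resonant pulse. The
known one-photon formula $\C=\A^2+1-e^{-2\A^2}$ \cite{CM1,CMM} exceeds the
vacuum value by one unit at large area. We prove that $r$ photons give $r$
units. Table~\ref{tab:status} compares these statements with earlier results.

Section~\ref{sec:framework} derives the chain. Sections~\ref{sec:atoms} and
\ref{sec:photons} apply it to collective atoms and to a forced mode, and
Sec.~\ref{sec:discussion} states what remains open. The appendices contain
the diagonal and terminal coefficients (Appendix~\ref{app:edge}), the
classification of incomplete chains (Appendix~\ref{app:circle}), and the
Hermite estimates (Appendix~\ref{app:hermite}).

\begin{table*}[t]
\caption{\label{tab:status}Status of the seed-adapted chain for a seed on
rung $r\ge1$.}
\small
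\begin{ruledtabular}
\begin{tabular}{lll}
Problem & Earlier result & Present result\\
\hline
Three algebras, arbitrary controls & $b_1$; full chain for spin one
\cite{CMM} & Full chain, Eqs.~\eqref{eq:K}--\eqref{eq:tail} and
\eqref{eq:bedge}\\
Span of a Fock-seeded chain & Constant detuning and force \cite{CM1} &
Every smooth drive, Eq.~\eqref{eq:codim}\\
Tail of a Fock-seeded chain & Bounds for analytic evolution \cite{CM1,CM2} &
Exact $n^{-1/2}$ tail and $\C=\infty$, Eq.~\eqref{eq:heavy}\\
Resonant pulse of large area & Excess $1$ for $r=1$; lower bounds for all $r$
\cite{CM1} & Excess $r$ for all $r$, Eq.~\eqref{eq:largearea}
\end{tabular}
\end{ruledtabular}
\end{table*}

\section{Seed-adapted chains for driven ladders}\label{sec:framework}

We set $\hbar=1$. The controls are smooth, and $q\ne0$ at the readout time
$t$. The drive may vanish at earlier times, which enter only through the
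evolved state.

\subsection{The construction and its seed}

Let $\ket{\ell,k}$, $0\le k<d$, be the weight states, with
$L_+\ket{\ell,k-1}=\beta_k\ket{\ell,k}$ and
\begin{equation}
 \beta_k^2=k,\qquad k(2j-k+1),\qquad k(2h+k-1)
\end{equation}
for the oscillator, spin $j$, and the discrete series of index $h$. Here
$d=2j+1$ for the spin and $d=\infty$ otherwise. Write $q=\rho e^{-i\varphi}$
and $\ket k=e^{-ik\varphi}\ket{\ell,k}$. Up to a common scalar, $\G$ acts on
components in this basis as
\begin{equation}\label{eq:G}
 (\G v)_k=g_kv_{k-1}+(\epsilon_k-i\partial_t)v_k+g_{k+1}v_{k+1},
\end{equation}
with
\begin{equation}
 g_k=\rho\beta_k,\qquad \epsilon_k=k\delta,\qquad \delta=B-\dot\varphi .
\end{equation}
The derivation uses only that the $\epsilon_k$ are real and the $g_k$ are
positive for $0<k<d$. It therefore applies to any driven tridiagonal
Hamiltonian.

The seed is a smooth normalized path
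\begin{equation}\label{eq:seed}
 \ket{\chi(t)}=\sum_{k=0}^r\chi_k(t)\ket k,\qquad \chi_r>0,\quad r\ge1 .
\end{equation}
This includes each excited weight, $\chi_k=\delta_{kr}$, and each fixed finite
superposition of weights. An overall phase makes $\chi_r$ positive and only
shifts all diagonal coefficients together. Group displacements of these seeds
reduce to Eq.~\eqref{eq:seed} by the conjugation of Ref.~\cite{CMM}, provided
the transformed drive is nonzero at $t$.

Let $\Kry_n(t)$ be the span of $\chi,\G\chi,\dots,\G^n\chi$. Gram--Schmidt
orthonormalization gives the Krylov vectors, which obey \cite{TdC}
\begin{equation}\label{eq:lanczos}
 \G\ket{K_n}=b_{n+1}\ket{K_{n+1}}+a_n\ket{K_n}+b_n\ket{K_{n-1}} .
\end{equation}
The product $b_1\cdots b_n$ is the norm of the part of $\G^n\chi$ orthogonal
to $\Kry_{n-1}$. All these vectors have finite support, so no domain question
arises.

For the evolved state $\ket{\psi(t)}=U(t)\ket{\chi(0)}$, set
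$\phi_n=\braket{K_n|\psi}$ and let $T_n$ be the squared distance of $\psi$
from $\Kry_n$. The spread complexity is
\begin{equation}\label{eq:C}
 \C(t)=\sum_{n\ge0}T_n,\qquad T_n=1-\sum_{k\le n}|\phi_k|^2 .
\end{equation}
It equals $\sum_nn|\phi_n|^2$ whenever the chain carries the full probability.

\subsection{Node solutions and the complete chain}\label{sec:chain}

Call a sequence $w_k(t)$ a \emph{node solution} if $\braket{\chi|w}=0$ near
$t$ and $(\G w)_k=0$ there for all $k<d-1$. We do not require it to be
normalizable. For a weight seed it is a Schr\"odinger wave with a permanent
node at site $r$.

The node condition expresses $w_r$ through the column
$\yy=(w_0,\dots,w_{r-1})^T$. The rows $k<r$ of Eq.~\eqref{eq:G} then close,
\begin{equation}\label{eq:M}
 i\dot\yy=\MM\yy,\qquad
 \MM_{kl}=H_{kl}-\frac{g_r\bar\chi_l}{\chi_r}\,\delta_{k,r-1},
\end{equation}
where $0\le k,l<r$ and $H_{kl}$ is the tridiagonal matrix with entries
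$\epsilon_k,g_k$. Each later row determines one further component. Thus the
node solutions form an $r$-dimensional space, and $w_k=\pp_k\yy$ for row
vectors $\pp_k\in\mathbb C^r$. The rows $\pp_0,\dots,\pp_{r-1}$ are the unit
rows, and
\begin{align}\label{eq:p}
 \pp_r&=-(\bar\chi_0,\dots,\bar\chi_{r-1})/\chi_r,\nonumber\\
 g_{k+1}\pp_{k+1}&=i\dot\pp_k+\pp_k(\MM-\epsilon_k)-g_k\pp_{k-1},
 \quad k\ge r .
\end{align}
Equation~\eqref{eq:M} never has to be integrated. The recursion gives each
$\pp_k$ explicitly in terms of the controls and their derivatives at $t$.

For $N\ge r-1$, let $\PP_N$ be the matrix with rows $\pp_0,\dots,\pp_N$. Its
columns are vectors in
$\mathcal F_N=\operatorname{span}\{\ket0,\dots,\ket N\}$. Define
\begin{align}
 \GG_N&=\sum_{k\le N}\pp_k^\dagger\pp_k,\qquad \Delta_N=\det\GG_N,\nonumber\\
 \mm_N&=\sum_{k\le N}\pp_k^\dagger\psi_k,\qquad \psi_k=\braket{k|\psi}.
\end{align}
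The unit rows give $\GG_N\ge\mathbf1$, so every $\GG_N$ is invertible.

\emph{The complete chain.} For every $n\ge0$ with $N=n+r<d$,
\begin{align}
 \ket{K_n}&=\sqrt{\frac{\Delta_{N-1}}{\Delta_N}}
  \Bigl(\ket N-\PP_{N-1}\GG_{N-1}^{-1}\pp_N^\dagger\Bigr),\label{eq:K}\\
 b_n&=g_N\frac{\sqrt{\Delta_N\Delta_{N-2}}}{\Delta_{N-1}}
  \qquad(n\ge1),\label{eq:b}\\
 \phi_n&=\sqrt{\frac{\Delta_{N-1}}{\Delta_N}}
  \Bigl(\psi_N-\pp_N\GG_{N-1}^{-1}\mm_{N-1}\Bigr),\label{eq:phi}\\
 T_n&=\sum_{k>N}|\psi_k|^2+\lambda_N,\qquad
  \lambda_N=\mm_N^\dagger\GG_N^{-1}\mm_N .\label{eq:tail}
\end{align}
If also $N<d-1$, then
\begin{align}\label{eq:a}
 a_n&=\epsilon_N+\operatorname{Re}(u_{N+1}-u_N),\nonumber\\
 u_N&=g_N\,\pp_{N-1}\GG_{N-1}^{-1}\pp_N^\dagger .
\end{align}

To prove these formulas, note that for any sequence $w$ and any finitely
supported $v$,
\begin{equation}\label{eq:green}
 \braket{w|\G v}-\braket{\G w|v}=-i\partial_t\braket{w|v}.
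\end{equation}
A node solution has $\braket{w|\chi}=0$ identically. Induction with
Eq.~\eqref{eq:green} gives $\braket{w|\G^n\chi}=0$ whenever $n+r<d$. Since
$\yy(t)$ is arbitrary, $\Kry_n$ is orthogonal to the $r$ independent columns
of $\PP_N$.

The vector $\G^n\chi$ lies in $\mathcal F_N$, and its $N$th component is
\begin{equation}\label{eq:tau}
 \tau_n=\chi_r\,g_{r+1}\cdots g_N>0 .
\end{equation}
Hence $\dim\Kry_n=n+1=\dim\mathcal F_N-r$, and the dimensions force
\begin{equation}\label{eq:complement}
 \Kry_n=\mathcal F_N\ominus\operatorname{ran}\PP_N .
\end{equation}
The orthogonal projector on $\operatorname{ran}\PP_N$ is
$\PP_N\GG_N^{-1}\PP_N^\dagger$, which proves Eq.~\eqref{eq:tail}.

Now let $v$ be the vector in parentheses in Eq.~\eqref{eq:K}. It satisfies
$\PP_N^\dagger v=\pp_N^\dagger-\pp_N^\dagger=0$, so $v\in\Kry_n$. Each of its
two terms is orthogonal to $\Kry_{n-1}$, by Eq.~\eqref{eq:complement} at the
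preceding level. The matrix determinant lemma gives
\begin{equation}
 \|v\|^2=1+\pp_N\GG_{N-1}^{-1}\pp_N^\dagger=\Delta_N/\Delta_{N-1}.
\end{equation}
This proves Eqs.~\eqref{eq:K} and \eqref{eq:phi}. Comparing $N$th components
of $\G^n\chi$ and $K_n$ gives
\begin{equation}\label{eq:product}
 b_1\cdots b_n=\tau_n\sqrt{\Delta_N/\Delta_{N-1}},
\end{equation}
and Eq.~\eqref{eq:b} follows. Appendix~\ref{app:edge} derives
Eq.~\eqref{eq:a}.

On the two infinite ladders the chain therefore never terminates, and
\begin{equation}\label{eq:sumrule}
 \C=\sum_{k>r}(k-r)|\psi_k|^2+\sum_{N\ge r}\lambda_N .
\end{equation}
The first term is a counting observable. The second is the exact contribution
of the $r$ missed directions.

The only dynamical input is $\psi_k$, which needs the same Gauss coordinates
as the extremal problem \cite{WeiNorman,CMM}. With
$U\propto e^{xL_+}e^{yL_0}e^{zL_-}$ and $\Pi_k=\beta_1\cdots\beta_k$, a weight
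seed has, up to a $k$-independent normalization,
\begin{equation}
 \psi_k\propto e^{ik\varphi}\sum_{l=0}^{\min(k,r)}
 \frac{\Pi_k\Pi_r}{\Pi_l^2}\,\frac{x^{k-l}z^{r-l}e^{ly}}{(k-l)!\,(r-l)!}.
\end{equation}
Superpositions follow by linearity. Excited seeds thus require no differential
equation beyond the one already needed for the lowest weight.

\subsection{The first excited rung}

For a weight seed, dividing Eq.~\eqref{eq:p} by $\rho$ shows that the rows
depend on the controls only through
\begin{equation}\label{eq:c}
 c=\delta/\rho
\end{equation}
and its derivatives with respect to the accumulated area $\int\rho\,\dd t$,
which we denote by primes. Constant $c$ gives a fixed generator. For $r=1$
the rows are scalars, with $\pp_0=1$, $\pp_1=0$, and
\begin{equation}\label{eq:r1}
 \beta_{k+1}\pp_{k+1}=i\pp_k'-kc\,\pp_k-\beta_k\pp_{k-1}.
\end{equation}
For all three algebras,
\begin{align}\label{eq:r1rows}
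 \pp_2&=-\frac{\beta_1}{\beta_2},\qquad
 \pp_3=\frac{2c\,\beta_1}{\beta_2\beta_3},\nonumber\\
 \pp_4&=\frac{\beta_1(\beta_3^2-6c^2+2ic')}{\beta_2\beta_3\beta_4},
\end{align}
and $\Delta_N=\sum_{k\le N}|\pp_k|^2$. Equation~\eqref{eq:b} returns
$b_1^2=\rho^2(\beta_1^2+\beta_2^2)$, in agreement with Ref.~\cite{CMM}. The
second hopping resolves $c$, and the third is the first to detect that $c$
varies.

\section{Collective two-level atoms}\label{sec:atoms}

For an ensemble, Eq.~\eqref{eq:K} reaches the top of the multiplet at
$n_0=2j-r$. The remaining $r$ directions are the columns of $\PP=\PP_{2j}$,
and the failure of a node solution to satisfy the last row of $\G w=0$ orders
them. Put $\GG=\GG_{2j}$ and define
\begin{align}\label{eq:t}
 \rr_0&=i\dot\pp_{2j}+\pp_{2j}(\MM-\epsilon_{2j})-g_{2j}\pp_{2j-1},\nonumber\\
 \rr_{k+1}&=i\dot\rr_k+\rr_k\MM,\nonumber\\
 \Theta_k&=\det\bigl[\rr_l\GG^{-1}\rr_m^\dagger\bigr]_{l,m=0}^{k-1},
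 \qquad\Theta_0=1 .
\end{align}

\emph{The terminal edge.} The vectors $K_{n_0+1},K_{n_0+2},\dots$ are the
Gram--Schmidt orthonormalization of $-\PP\GG^{-1}\rr_k^\dagger$,
$k=0,1,\dots$. Up to the first vanishing $\Theta_k$, the hoppings are
\begin{align}\label{eq:bedge}
 b_{n_0+1}^2&=\Theta_1\Delta_{2j-1}/\Delta_{2j},\nonumber\\
 b_{n_0+k}^2&=\Theta_k\Theta_{k-2}/\Theta_{k-1}^2,\qquad 2\le k\le r .
\end{align}
In particular, the chain has all $2j+1$ sites at time $t$ exactly when
$\rr_0,\dots,\rr_{r-1}$ are linearly independent. Appendix~\ref{app:edge}
gives the proof. The last amplitudes and diagonal coefficients are
$\braket{K_n|\psi}$ and $\braket{K_n|\G K_n}$ in these explicit vectors.

For the middle weight of spin one, $\pp_2=-1$ and $\rr_0=2\delta$. We recover
$b_1=2\rho$ and $b_2=|\delta|$, the case solved in Ref.~\cite{CMM}.

The next case is one excitation shared by three atoms, with $j=3/2$ and $r=1$.
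Here $\pp_2=-\sqrt3/2$, $\pp_3=c$, and $\rr_0=\rho(\tfrac32-3c^2+ic')$, so
\begin{align}
 b_1^2&=7\rho^2,\qquad b_2^2=\frac{12}{49}\rho^2(7+4c^2),\nonumber\\
 b_3^2&=7\rho^2\,\frac{9(1-2c^2)^2+4c'^2}{(7+4c^2)^2}.
\end{align}
The last link closes only when $c^2=1/2$ and $c'=0$ together. Whenever it is
open, the complexity under any control history is
\begin{align}
 \C={}&1-|\psi_1|^2+|\psi_3|^2+\frac{|2\psi_0-\sqrt3\,\psi_2|^2}{7}\nonumber\\
 &+\frac{|2\psi_0-\sqrt3\,\psi_2+2c\,\psi_3|^2}{7+4c^2}.
\end{align}

\section{Photons in a classical field}\label{sec:photons}

We now take $H=Ba^\dagger a+qa^\dagger+\bar qa$ and a Fock seed $\ket r$ with
$r\ge1$. For one photon, Eqs.~\eqref{eq:b} and \eqref{eq:r1rows} give
\begin{align}
 b_1^2&=3\rho^2,\qquad b_2^2=\rho^2\Bigl(2+\frac89c^2\Bigr),\nonumber\\
 b_3^2&=9\rho^2\,\frac{45-20c^2+36c^4+4c'^2}{(9+4c^2)^2}.
\end{align}
At $c\equiv0$ these reduce to the parabosonic values $3\rho^2,2\rho^2,5\rho^2$
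of Ref.~\cite{CM1}. The rest of this section concerns the far end of the
chain, for every $r$.

\subsection{Completeness and circular control paths}\label{sec:complete}

Let $D(\alpha)=\exp(\alpha a^\dagger-\bar\alpha a)$. Up to a phase,
$U^\dagger(s)=D[\alpha(s)]e^{i\theta(s)a^\dagger a}$, where
\begin{equation}
 \dot\theta=B,\qquad \dot\alpha=i\rho\,e^{i(\theta-\varphi)} .
\end{equation}
We call $\alpha(s)$ the control path. Its speed is $\rho$ and its curvature is
the ratio $c$ of Eq.~\eqref{eq:c}. Because $\G=-iU\partial_tU^\dagger$,
\begin{equation}\label{eq:osculating}
 \Kry_n(t)=U(t)\operatorname{span}
 \bigl\{\partial_s^kD[\alpha(s)]\ket r\big|_{s=t}\bigr\}_{k\le n}.
\end{equation}
This description by osculating spaces is developed for general Hamiltonians in
Ref.~\cite{CM2}. Let $\Kry_\infty(t)$ be the closed span of the whole chain.

\emph{Classification.} The chain is an orthonormal basis of Fock space unless
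$c(t)\ne0$ and every derivative of $c$ vanishes at $t$. In that exceptional
case,
\begin{equation}\label{eq:codim}
 \operatorname{codim}\Kry_\infty
 =\#\bigl\{k\in\mathbb N_0:\ L_r^{(k-r)}(c^{-2})=0\bigr\},
\end{equation}
where $L_r^{(k-r)}$ is a Laguerre polynomial. The missing vectors are
$U(t)D(\alpha_0)\ket k$ for these $k$, with $\alpha_0$ the centre of
curvature.

For one photon, $L_1^{(k-1)}(x)=k-x$. A direction is lost only if
$(\rho/\delta)^2$ equals a positive integer to all orders at $t$. One
nonvanishing derivative of $\delta/\rho$, of any order, makes the chain
complete for every $r$.

The proof is in Appendix~\ref{app:circle}. A missing vector forces the
complexified control path to be an algebraic curve. A conserved norm and the
growth bound of Fock space then restrict its points at infinity so that only a
circle remains.

The functions $\alpha\mapsto\braket{w|D(\alpha)|r}$ form the $r$th Landau
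level. The proof therefore also shows that a nonzero square-integrable Landau
eigenfunction can vanish along a smooth arc only if the arc is circular.
Behrndt, Holzmann, Lotoreichik, and Raikov \cite{BHLR} determined the
eigenfunctions that vanish on circles and left general curves in the higher
levels open.

\subsection{A composite pulse with infinite spread}\label{sec:composite}

A complete chain need not have a finite first moment. It does for real-analytic
controls, by the complex-time mechanism of Ref.~\cite{CM2}. In the present
model $U^\dagger(s)\ket r$ then extends to a bounded holomorphic function on a
simply connected neighbourhood of $[0,t]$. For a unit vector
$v\perp\Kry_n(t)$, the function $\bra vU(t)U^\dagger(s)\ket r$ has a zero of
order at least $n+1$ at $s=t$ and equals $\braket{v|\psi(t)}$ at $s=0$. The
Schwarz lemma makes $T_n$ decay exponentially.

Now let the drive be smooth and end on resonance with fixed phase, so that
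$\delta=0$ near $t$. Let $h_k$ be the normalized Hermite functions and
$\xi_1,\dots,\xi_r$ the zeros of $h_r$. The mean of the quadrature to which the
drive finally couples is
\begin{equation}
 x_0=\sqrt2\,\operatorname{Re}\bigl(e^{i\varphi(t)}\braket a_t\bigr).
\end{equation}

\emph{Divergence.} As $n\to\infty$,
\begin{equation}\label{eq:heavy}
 T_n=\frac{\pi}{\sqrt{2n}}
 \Bigl[\,\sum_{a=1}^rh_r(\xi_a-x_0)^2+o(1)\Bigr].
\end{equation}
A finite set of zeros cannot be invariant under a nonzero translation. The
coefficient is therefore positive whenever $x_0\ne0$, and then
$\C(t)=\infty$. No probability is lost, because $T_n\to0$.

To derive Eq.~\eqref{eq:heavy}, observe that at $\delta=0$ the sequences
$w_k=h_k(\xi_a)\exp(-i\sqrt2\,\xi_a\int\rho\,\dd t)$ are $r$ independent node
solutions. The projection $\lambda_N$ does not depend on the basis of node
solutions, so we may use
\begin{align}\label{eq:hermitedata}
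 (\GG_N)_{ab}&=\sum_{k\le N}h_k(\xi_a)h_k(\xi_b),\nonumber\\
 (\mm_N)_a&=\sum_{k\le N}h_k(\xi_a)\psi_k .
\end{align}
Appendix~\ref{app:hermite} shows that
\begin{equation}\label{eq:gramasym}
 \GG_N=\frac{\sqrt{2N}}{\pi}\,\mathbf1+O(\log N).
\end{equation}
The state is a displaced Fock state, so $\psi_k$ decays faster than any power.
Hence $(\mm_N)_a$ converges to the wavefunction at $\xi_a$, whose modulus is
$|h_r(\xi_a-x_0)|$. Equation~\eqref{eq:tail} now gives Eq.~\eqref{eq:heavy}.

For a concrete protocol, work in the rotating frame with $B=0$, where
\begin{equation}
 x_0=\sqrt2\int_0^t\rho(s)\sin[\varphi(t)-\varphi(s)]\,\dd s .
\end{equation}
Keep $\rho$ constant, raise the phase smoothly by any positive amount below
$\pi$, and then hold it. This gives $x_0>0$. For one photon,
$T_n\sim\sqrt{2\pi/n}\,x_0^2e^{-x_0^2}$. The same pulse leaves the mean photon
number and the vacuum-seeded complexity finite. The divergence arises because
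the ramp moves the wavefunction off the nodes of the seed, while every Krylov
vector of the final segment vanishes at those nodes.

The effect also limits what can be proved for analytic drives. Approximate
this $q$ by polynomials $q_m$ to within $1/m$ in the $C^m[0,t]$ norm. Each
$T_n$ depends continuously on $\psi(t)$ and on finitely many derivatives of
$q$ at $t$. Fatou's lemma gives $\C[q_m]\to\infty$, although each $\C[q_m]$ is
finite. Thus no bound on $\C$ in terms of the duration and finitely many
derivative norms of the drive holds, even for polynomial pulses.

\subsection{Large pulse area}\label{sec:area}

If $\delta=0$ throughout the pulse, then $x_0=0$ and $\psi=D(-i\A)\ket r$,
with $\A=\int_0^t\rho\,\dd s$. For every fixed $r$,
\begin{equation}\label{eq:largearea}
 \lim_{\A\to\infty}\bigl[\C(\A)-\A^2\bigr]=r .
\end{equation}
Since $\braket{a^\dagger a}=\A^2+r$, the first term of
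Eq.~\eqref{eq:sumrule} is $\A^2+\sum_{k<r}(r-k)|\psi_k|^2=\A^2+o(1)$.
Appendix~\ref{app:hermite} proves that $\sum_N\lambda_N\to r$, with each node
of the seed contributing one unit. The complexity starts $r$ units below the
mean photon number and approaches it at large area. Photon counting therefore
reads the complexity of any Fock seed in this limit.

\section{Discussion}\label{sec:discussion}

Excited seeds remain exactly solvable under arbitrary control in all three
optical algebras. The excitation number sets the size of the Gram matrices,
and that size does not grow with the depth in the chain. Node solutions take
the place of the zeros of the static Christoffel polynomial, so no spectral
measure is needed.

The solution also separates two kinds of information. The evolved state
depends on the pulse history, whereas the chain depends on the derivatives of
the controls at the readout. For an extremal seed these derivatives affect
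only phases. For an excited seed they determine the basis, decide whether it is
complete, and can make the first moment diverge. For composite pulses the
cumulative probabilities $1-T_n$ remain well defined and are the more useful
quantities.

Several questions remain. Equation~\eqref{eq:sumrule} is an explicit series,
but we have not summed it for a general waveform, and we have not classified
its convergence for all smooth nonanalytic controls. Zeros of $q$ at the
readout require a separate treatment. The circle classification is proved only
for the oscillator, and it does not extend unchanged to spins. For the middle
weight of an integer spin, the overlaps with the rotated seed are spherical
harmonics, whose nodal lines need not be circles. The corresponding
classification for $SU(1,1)$ is open.

\appendix

\section{Diagonal and terminal coefficients}\label{app:edge}

Let $\kappa_n=\sqrt{\Delta_{N-1}/\Delta_N}$ be the top component of $K_n$.
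Equation~\eqref{eq:K} and $b_{n+1}\kappa_{n+1}=g_{N+1}\kappa_n$ give
\begin{align}
 g_N\braket{N-1|K_n}&=-\kappa_nu_N,\nonumber\\
 b_{n+1}\braket{N|K_{n+1}}&=-\kappa_nu_{N+1}.
\end{align}
The $N$th component of Eq.~\eqref{eq:lanczos} is therefore
\begin{equation}
 \epsilon_N\kappa_n-i\dot\kappa_n-\kappa_nu_N=a_n\kappa_n-\kappa_nu_{N+1}.
\end{equation}
Its real part is Eq.~\eqref{eq:a}.

For a spin, a node solution $w=\PP\yy$ obeys
$\G w=-(\rr_0\yy)\ket{2j}$, and $i\partial_t(\rr_k\yy)=\rr_{k+1}\yy$.
Equation~\eqref{eq:green} becomes
\begin{equation}\label{eq:greenedge}
 \braket{w|\G v}=-i\partial_t\braket{w|v}-\overline{\rr_0\yy}\;v_{2j}.
\end{equation}
Start from $v=\G^{n_0}\chi$, for which $\braket{w|v}=0$ and
$v_{2j}=\tau_{n_0}$. Iterating Eq.~\eqref{eq:greenedge}, and using that
$\yy(t)$ is arbitrary, gives
\begin{equation}
 \PP^\dagger\G^{n_0+1+k}\chi+\tau_{n_0}\rr_k^\dagger
 \in\operatorname{span}\{\rr_0^\dagger,\dots,\rr_{k-1}^\dagger\}.
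\end{equation}
The projector on $\Kry_{n_0}^\perp$ is $\PP\GG^{-1}\PP^\dagger$. Modulo earlier
Krylov vectors, $\G^{n_0+1+k}\chi$ thus equals
$-\tau_{n_0}\PP\GG^{-1}\rr_k^\dagger$. The vectors $\PP\GG^{-1}\rr_k^\dagger$
have Gram matrix $\rr_l\GG^{-1}\rr_m^\dagger$, so
\begin{equation}
 b_1\cdots b_{n_0+k}=\tau_{n_0}\sqrt{\Theta_k/\Theta_{k-1}},\qquad k\ge1 .
\end{equation}
Together with Eq.~\eqref{eq:product} at $n=n_0$, this proves
Eq.~\eqref{eq:bedge}.

\section{Only circles give incomplete chains}\label{app:circle}

By Eq.~\eqref{eq:osculating}, $U(t)\ket w$ is orthogonal to the whole chain
exactly when $\braket{w|D[\alpha(s)]|r}$ vanishes with all its derivatives at
$s=t$. Assume this for a normalizable $w\ne0$. We complexify the path through
its Schwarz function and use the associated reflection, as in the classical
theory of analytic arcs \cite{Davis}. Below, $C$ denotes constants and
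$\beta$ without an index is a complex variable.

Define the nonzero entire function
$\Lambda(\alpha)=\braket{w|e^{\alpha a^\dagger}|0}$ and
\begin{equation}
 F_k(\alpha,\beta)=(\partial_\alpha-\beta)^k\Lambda(\alpha).
\end{equation}
Since $D(\alpha)a^\dagger D^\dagger(\alpha)=a^\dagger-\bar\alpha$,
\begin{equation}\label{eq:Fk}
 \braket{w|D(\alpha)|k}=e^{-|\alpha|^2/2}F_k(\alpha,\bar\alpha)/\sqrt{k!}.
\end{equation}

\emph{The complexified path is algebraic.} Because $\dot\alpha(t)\ne0$, the
Taylor series of the path defines a formal power series $S$, centred at
$\alpha(t)$, with $\bar\alpha(s)=S[\alpha(s)]$ to all orders. The hypothesis
says that $F_r[\alpha,S(\alpha)]=0$ formally. As a function of $\beta$, $F_r$
is a polynomial of degree $r$ with holomorphic coefficients. By the
Newton--Puiseux theorem all its formal roots converge \cite{BK}, so $S$ is
holomorphic.

Conjugating $\bar\alpha=S(\alpha)$ shows that the germ of the graph of $S$ is
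invariant under
\begin{equation}
 \sigma(\alpha,\beta)=(\bar\beta,\bar\alpha).
\end{equation}
Let $\Gamma$ be the irreducible component of $\{F_r=0\}\subset\mathbb C^2$
containing this germ. Then $\sigma\Gamma=\Gamma$, because both are irreducible
and contain the germ. The coordinate $\alpha$ is nonconstant on $\Gamma$ and
takes a generic value at most $r$ times. By $\sigma$, the same holds for
$\beta$. Hence $\Gamma$ has finite area in $\mathbb P^1\times\mathbb P^1$.

Bishop's theorem states that a pure-dimensional analytic set in the complement
of an analytic subset has analytic closure if its volume is locally finite
\cite{Bishop}. Chow's theorem states that a closed analytic subset of a
projective variety is algebraic \cite{Chow}. The closure of $\Gamma$ is
therefore an algebraic curve. On its compact normalization $\hat\Gamma$, both
$\alpha$ and $\beta$ are nonconstant meromorphic functions, and $\sigma$
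exchanges their poles. There are two cases.

\emph{Case 1: $\beta$ has a pole at which $\alpha$ has a finite value
$\alpha_0$.} Replacing $w$ by $D^\dagger(\alpha_0)w$ translates the path, so
we may take $\alpha_0=0$. On $\Gamma$, the equation $F_r=0$ reads
\begin{equation}\label{eq:monic}
 \sum_{l=0}^r\binom rl(-\alpha\beta)^{r-l}\,
 \frac{\alpha^l\Lambda^{(l)}(\alpha)}{\Lambda(\alpha)}=0 .
\end{equation}
This is a monic equation for $-\alpha\beta$ whose coefficients stay bounded as
$\alpha\to0$. Thus $\alpha\beta$ is bounded near the given point, and by
$\sigma$ it is bounded near the mirror point, which is a pole of $\alpha$.

A neighbourhood of that pole covers all large values of $\alpha$. For these
values Eq.~\eqref{eq:monic} gives $|Y_r|\le C\sum_{l<r}|Y_l|$, where
$Y_l=\alpha^l\Lambda^{(l)}$. Since $\alpha\partial_\alpha Y_l=lY_l+Y_{l+1}$,
Gr\"onwall's inequality along rays bounds $|\Lambda|$ by a power of
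$|\alpha|$. Hence $\Lambda$ is a polynomial.

The coefficients in Eq.~\eqref{eq:monic} are then also bounded as
$\alpha\to\infty$. So $\alpha\beta$ is bounded at every pole of $\alpha$ and,
by $\sigma$, at every pole of $\beta$. It is holomorphic on the compact surface
$\hat\Gamma$ and therefore constant. The constant is $R^2=|\alpha(t)|^2$, and
it is nonzero because neither coordinate vanishes identically. The path
satisfies $|\alpha(s)|^2=R^2$ to all orders at $t$.

\emph{Case 2: $\alpha$ and $\beta$ have the same poles.} We show that this is
impossible. Let $\bar F_k=\overline{F_k\circ\sigma}$, which is holomorphic, and
let $\mathbf F=(F_0,\dots,F_{r-1})$. Directly from the definition,
\begin{equation}\label{eq:dF}
 \dd F_k=(F_{k+1}+\beta F_k)\,\dd\alpha-kF_{k-1}\,\dd\beta .
\end{equation}
The same equation holds for $\bar F_k$ with $\alpha$ and $\beta$ exchanged.
For
\begin{equation}
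 I=e^{-\alpha\beta}\sum_{k<r}\frac{F_k\bar F_k}{k!},
\end{equation}
the sum in the differential telescopes to
\begin{equation}
 \dd I=\frac{e^{-\alpha\beta}}{(r-1)!}
 \bigl(F_r\bar F_{r-1}\,\dd\alpha+F_{r-1}\bar F_r\,\dd\beta\bigr).
\end{equation}
Both $F_r$ and $\bar F_r$ vanish on $\Gamma$, so $I$ is constant there. At the
base point, $I=\sum_{k<r}|\braket{w|D[\alpha(t)]|k}|^2$. If this vanished, the
closed linear system~\eqref{eq:dF} on the graph of $S$ would give
$\Lambda\equiv0$. Hence $I>0$, and $\mathbf F$ has no zero on $\Gamma$.

Put $\zeta=\beta-\bar\alpha$ and
$\eta(\alpha)=\max_{k<r}|\braket{w|D(\alpha)|k}|$. The function $\eta$ is
bounded and tends to zero at infinity. This is clear for finite Fock
superpositions and follows for all $w$ by density. Expanding
$(\partial_\alpha-\bar\alpha-\zeta)^k$ and using Eq.~\eqref{eq:Fk} gives
\begin{equation}\label{eq:Fbound}
 \|\mathbf F(\alpha,\beta)\|\le
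 C\,\eta(\alpha)(1+|\zeta|)^re^{|\alpha|^2/2}.
\end{equation}
Apply this at a point and at its mirror image. Since
$|\alpha|^2+|\beta|^2-2\operatorname{Re}(\alpha\beta)=|\zeta|^2$,
\begin{equation}
 0<I\le C\,\eta(\alpha)\,\eta(\bar\beta)\,(1+|\zeta|)^{2r}e^{|\zeta|^2/2}.
\end{equation}
It follows that $|\zeta|\to\infty$ at each pole.

Choose a pole and a local coordinate $u$ in which $\alpha\beta=u^{-m}$. On the
ray $u>0$ the product $\alpha\beta$ is positive, so
$\beta=\bar\alpha\,|\beta|/|\alpha|$ and
$|\zeta|=\bigl||\beta|-|\alpha|\bigr|$. Passing to the mirror ray if
necessary, we may assume that $|\beta|-|\alpha|\to+\infty$. The Laurent
expansions of $\alpha$ and $\beta$ in $u$ show that $\varrho=|\alpha|$ is a
monotone parameter near the pole, and that
\begin{align}
 |\dd\alpha|&\le C\,\dd\varrho,\qquad
 |\dd\beta|\le C\,|\beta|\,\dd\varrho/\varrho,\nonumber\\
 \operatorname{Re}(\beta\,\dd\alpha)&=|\beta|\,\dd\varrho .
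\end{align}
Equation~\eqref{eq:dF} with $F_r=0$ gives
$\dd\ln\|\mathbf F\|\ge\operatorname{Re}(\beta\,\dd\alpha)
-C(|\dd\alpha|+|\dd\beta|)$. Therefore
\begin{equation}
 \frac{\dd}{\dd\varrho}\Bigl(\ln\|\mathbf F\|-\frac{\varrho^2}2\Bigr)
 \ge(|\beta|-\varrho)\Bigl(1-\frac C\varrho\Bigr)-2C\to+\infty .
\end{equation}
The quantity being differentiated grows faster than linearly. But $|\zeta|$
grows at most as a power of $\varrho$, so Eq.~\eqref{eq:Fbound} bounds the
same quantity above by $C\ln\varrho$. This contradiction excludes Case~2.

\emph{The missing vectors.} Only Case~1 occurs. The path has infinite-order
contact with a circle, which means that $c(t)\ne0$, that all derivatives of $c$
vanish at $t$, and that $R=1/|c|$. With the centre at the origin, $\Gamma$ is
the whole conic $\alpha\beta=R^2$. For every real $\vartheta$,
\begin{equation}
 0=\braket{w|D(Re^{i\vartheta})|r}
 =\sum_k\bar w_k\,e^{i(k-r)\vartheta}\braket{k|D(R)|r}.
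\end{equation}
Each Fourier coefficient must vanish, and \cite{CahillGlauber}
\begin{equation}
 \braket{k|D(R)|r}=\sqrt{\frac{r!}{k!}}\,R^{k-r}e^{-R^2/2}L_r^{(k-r)}(R^2).
\end{equation}
Thus $w$ is supported on the indices counted in Eq.~\eqref{eq:codim}.
Conversely, each such $\ket k$ has zero overlap with $D(\alpha)\ket r$ on the
circle, and hence to all orders on any path with the same Taylor series.
Restoring the centre $\alpha_0$ completes the proof.

\section{Hermite estimates}\label{app:hermite}

At fixed $\xi$, Eq.~(8.22.8) of Ref.~\cite{Szego} gives
\begin{equation}
 h_k(\xi)=\Bigl(\frac{2}{\pi^2k}\Bigr)^{1/4}
 \Bigl[\cos\Bigl(\sqrt{2k+1}\,\xi-\frac{k\pi}2\Bigr)+O(k^{-1/2})\Bigr].
\end{equation}
In particular,
\begin{equation}\label{eq:pair}
 h_k(\xi)^2+h_{k+1}(\xi)^2=\frac1\pi\sqrt{\frac2k}+O(k^{-1}).
\end{equation}
Summing over $k$ gives the diagonal of Eq.~\eqref{eq:gramasym}. The
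off-diagonal entries are $O(1)$ by the Christoffel--Darboux formula
\begin{multline}\label{eq:CD}
 \sum_{k\le N}h_k(\xi)h_k(x)\\
 =\sqrt{\frac{N+1}2}\,
 \frac{h_N(\xi)h_{N+1}(x)-h_{N+1}(\xi)h_N(x)}{x-\xi}.
\end{multline}

We now prove that $\sum_{N\ge r}\lambda_N\to r$ for $\psi=D(-i\A)\ket r$,
whose wavefunction is $e^{-i\sqrt2\A x}h_r(x)$. Define
\begin{equation}
 e_{N,a}=\Bigl(\frac{\pi^2}{2(N+1)}\Bigr)^{1/4}(\mm_N)_a .
\end{equation}
By Eq.~\eqref{eq:gramasym}, $\lambda_N=[1+o(1)]\sum_a|e_{N,a}|^2$ as
$N\to\infty$, uniformly in $\A$. At fixed $N$, both $\lambda_N$ and $e_{N,a}$
tend to zero as $\A\to\infty$. It suffices to show that
$\sum_N|e_{N,a}|^2\to1$ for each node.

Fix a node $\xi=\xi_a$ and let $f(x)=h_r(x)/(x-\xi)$. Equation~\eqref{eq:CD}
at $N=r-1$ gives
\begin{equation}
 \sqrt{r/2}\;h_{r-1}(\xi)f(x)=\sum_{k<r}h_k(\xi)h_k(x).
\end{equation}
At $x=\xi$, the relation $h_r'(\xi)=\sqrt{2r}\,h_{r-1}(\xi)$ turns this into
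$\sum_{k<r}h_k(\xi)^2=r\,h_{r-1}(\xi)^2$. So $f$ is a finite Fock
superposition with $\|f\|^2=2$.

Let $\gamma_k$ be the Fock components of $\gamma=D(-i\A)f$, whose wavefunction
is $\psi(x)/(x-\xi)$. Integrating Eq.~\eqref{eq:CD} against $\psi(x)$ gives
\begin{equation}
 e_{N,a}=\mu_N\gamma_{N+1}-\nu_N\gamma_N,
\end{equation}
where
\begin{equation}
 (\mu_N,\nu_N)=\Bigl(\frac{\pi^2(N+1)}8\Bigr)^{1/4}
 \bigl(h_N(\xi),h_{N+1}(\xi)\bigr).
\end{equation}
These coefficients are real and independent of $\A$, and
Eq.~\eqref{eq:pair} gives $\mu_N^2+\nu_N^2\to1/2$.

Commuting the mode operators through the displacement gives
\begin{equation}
 \|(a+i\A)\gamma\|=O(1),\qquad \|(a^\dagger a-\A^2)\gamma\|=O(\A).
\end{equation}
Since $|\sqrt k-\A|\le|k-\A^2|/\A$, the second estimate implies
$\|(\sqrt{a^\dagger a}-\A)\gamma\|=O(1)$. Together with
$(a\gamma)_N=\sqrt{N+1}\,\gamma_{N+1}$, the first then shows that the sequence
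$\gamma_{N+1}+i\gamma_N$ has $\ell^2$ norm $O(1/\A)$. Consequently
\begin{equation}
 \sum_{N\ge0}|e_{N,a}|^2
 =\sum_{N\ge0}(\mu_N^2+\nu_N^2)|\gamma_N|^2+O(1/\A).
\end{equation}
Each fixed $\gamma_N$ tends to zero while $\|\gamma\|^2=2$. The right-hand side
therefore tends to $\tfrac12\cdot2=1$, which proves Eq.~\eqref{eq:largearea}.

\end{document}
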